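\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of entrywise sign preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\geq 3$ and let $f$ be a function on the real or complex field. Guillot, Gupta, Vishwakarma, and Yip proved that if applying $f$ entrywise to an $n\times n$ Hermitian matrix never changes whether it is positive (semi)definite, then $f$ is a positive multiple of the identity or of complex conjugation. We give a short, self-contained proof based on one Schur complement. It shows first that $f$ satisfies Jensen's equation on the positive axis, and then that a multiple of $f$ is an isometry. The argument is the same for every $n\geq 3$, for both fields, and for both notions of positivity, and it uses no results on Hadamard powers or positivity preservers. We also recover the versions of the theorem for real domains, annuli, $2\times 2$ matrices, and graphs.
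\end{abstract}

\maketitle

\section{Introduction}

A function $f$ acts on a matrix $A=(a_{ij})$ by $f[A]:=(f(a_{ij}))$. P\'olya and Szeg\H{o} \cite{PS} deduced from Schur's product theorem \cite{Schur} that power series with nonnegative coefficients preserve positive semidefiniteness in every dimension. Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin} showed that on $(-1,1)$ no other real functions do so. In a fixed dimension $n$ there are many more preservers. Vasudeva \cite{Vasudeva} described them for $n=2$, and FitzGerald and Horn \cite{FH} found the powers among them. Only recently did Bouthat and Guillot \cite{BG} characterize them for every $n$, on intervals $(0,\rho)$.

Motivated by their work over finite fields \cite{GGVYfinite}, Guillot, Gupta, Vishwakarma, and Yip \cite{GGVY} asked which functions also preserve the failure of positivity. Write $M_n(\Omega)$ for the $n\times n$ matrices with entries in $\Omega\subseteq\CC$.

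\begin{definition}[Sign preservers]
A function $f:\Omega\to\CC$ is a \emph{positive definite sign preserver} on $M_n(\Omega)$ if, for every Hermitian $A\in M_n(\Omega)$,
\[
A \text{ is positive definite}\iff f[A]\text{ is positive definite}.
\]
Replacing ``definite'' by ``semidefinite'' gives the \emph{positive semidefinite sign preservers}.
\end{definition}

No regularity of $f$ is assumed, and positive (semi)definite matrices are Hermitian by definition. The central result of \cite{GGVY} is the following.

\begin{theorem}[Guillot, Gupta, Vishwakarma, and Yip \cite{GGVY}]\label{Tmain}
Let $n\geq3$, let $\F$ be $\R$ or $\CC$, and let $f:\F\to\F$. These statements are equivalent:
\begin{enumerate}
\item $f$ is a positive definite sign preserver on $M_n(\F)$.
\item $f$ is a positive semidefinite sign preserver on $M_n(\F)$.
\item For some $\alpha>0$, either $f(z)\equiv\alpha z$ or $f(z)\equiv\alpha\overline z$.
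\end{enumerate}
\end{theorem}

A dimension-free relative is due to Belton, Guillot, Khare, and Putinar \cite{BGKP}: only positive homotheties preserve the inertia of real symmetric matrices of all sizes.

The only proof of Theorem~\ref{Tmain} that we know of is the original one. It classifies the positivity preservers and then the sign preservers on $2\times2$ matrices, and descends from dimension $n$ to dimension $2$ to obtain $f(x)=\alpha\sgn(x)|x|^\beta$ on $\R$. The exponents $\beta\neq1$ are excluded in three ranges, by the FitzGerald--Horn theorem, a Vandermonde argument, and a theorem of Jain \cite{Jain}. Over $\CC$, the normalized function is then shown to be multiplicative and continuous on the unit circle, and the classification of the characters of the circle is applied.

Our proof needs none of these steps. It starts from the observation that, for $0<x<m<y$,
\[
\begin{pmatrix} m&m&m\\ m&y&x\\ m&x&y\end{pmatrix}\text{ is positive definite}\iff y-m>m-x.
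\]
Applying $f$ keeps this pattern of entries. A sign preserver therefore respects which of two adjacent intervals is longer, and this forces it to be affine on $(0,\infty)$. When the last column is allowed to vary, the same matrix measures distances in the plane, and shows that a multiple of $f$ is an isometry.

Several ingredients have precedents. We pass from size $3$ to size $n$ by repeating a row and enlarging its diagonal entry, a device from \cite[Section~2]{GGVY}. Congruences that produce differences of values of $f$ appear in \cite[Section~2]{BGKP}, and in Xie's work on Min matrices \cite{Xie}, where they give midpoint convexity of Loewner order preservers. That maps respecting comparisons of distances are similarities is a known principle in ordinal embedding \cite{AC,KvL}. Lemma~\ref{Lmid} is a one-dimensional form of it, which we prove directly.

\subsection{Main results}

In \cite{GGVY}, Theorem~\ref{Tmain} is a consequence of results on more general domains, and it has companions for $2\times2$ matrices and for graphs. We prove all four of these as well. The statements and the terminology below are due to \cite[Section~1.1]{GGVY}.

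The definite and semidefinite cases will be treated together. Choose one of them for the rest of the paper, and read the word \emph{positive} (for matrices) and the symbol $\succ$ (for real numbers) as follows:
\[
\begin{array}{l|l|l}
 & A\text{ is positive} & s\succ t\\ \hline
\text{definite case} & A\text{ is positive definite} & s>t\\
\text{semidefinite case} & A\text{ is positive semidefinite} & s\geq t
\end{array}
\]
``Sign preserver'' refers to the chosen case. All intervals have more than one point. This is implicit in \cite{GGVY}, since on a one-point domain in $[0,\infty)$ every nonnegative constant is a sign preserver for $n\geq2$.

\begin{definition}
Let $\Omega\subseteq\CC$ be closed under $z\mapsto\overline z$ and $z\mapsto|z|$, and suppose $I:=\Omega\cap[0,\infty)$ is an interval. We call $\Omega$ \emph{admissible} if every $z\in\Omega\setminus I$ satisfies $|z|<\sup I$ in the definite case, or $|z|>\inf I$ in the semidefinite case. (In \cite{GGVY} these two conditions are called \emph{pd-type} and \emph{psd-type}.)
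\end{definition}

\begin{utheorem}\label{TA}
Let $\Omega$ be admissible. The sign preservers $f:\Omega\to\CC$ on $M_2(\Omega)$ are exactly the functions such that, for some $\alpha,\beta>0$ and all $x\in\Omega\cap\R$ and $z\in\Omega$,
\begin{equation}\label{Epower}
f(x)=\alpha\sgn(x)|x|^\beta,\qquad |f(z)|=\alpha|z|^\beta,\qquad f(\overline z)=\overline{f(z)}.
\end{equation}
\end{utheorem}

\begin{utheorem}\label{TB}
Let $n\geq3$ and let $\Omega\subseteq\R$ be admissible. The sign preservers $f:\Omega\to\CC$ on $M_n(\Omega)$ are exactly the functions $\alpha x$ with $\alpha>0$.
\end{utheorem}

\begin{utheorem}\label{TC}
Let $n\geq3$ and let $\Omega=\{z\in\CC:|z|\in I\}$ be an admissible annulus. The sign preservers $f:\Omega\to\CC$ on $M_n(\Omega)$ are exactly the functions $\alpha z$ and $\alpha\overline z$ with $\alpha>0$.
\end{utheorem}

For a simple graph $G$ on $\{1,\dots,n\}$, let $M_G(\Omega)$ consist of the matrices with entries from $\Omega$ on the diagonal and on the edges of $G$, and zeros elsewhere. The matrix $f_G[A]$ is obtained by applying $f$ on the diagonal and the edges only. Sign preservers on $M_G(\Omega)$ are defined using $f_G[A]$ in place of $f[A]$.

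\begin{utheorem}\label{TD}
Let $G$ be connected with at least three vertices, and let $\Omega$ be $\R$, $\CC$, or $(0,\infty)$. The sign preservers $f:\Omega\to\CC$ on $M_G(\Omega)$ are exactly:
\begin{enumerate}
\item the functions satisfying \eqref{Epower} with $\alpha>0$ and $\beta=1$, if $G$ is a tree;
\item the functions $\alpha z$ and $\alpha\overline z$ with $\alpha>0$, otherwise.
\end{enumerate}
\end{utheorem}

The new argument is the one for Theorems~\ref{Tmain}, \ref{TB}, and \ref{TC}. For Theorems~\ref{TA} and \ref{TD} we use essentially the test matrices of \cite{GGVY}, and Lemma~\ref{Lmid} replaces the theory of positivity preservers used there.

\medskip

\textbf{Outline of the paper.} Section~\ref{Sprelim} contains two elementary lemmas, and Section~\ref{Smain} deduces Theorem~\ref{Tmain} from them. Nothing after that is needed for Theorem~\ref{Tmain}. Theorems~\ref{TA}, \ref{TB}, and \ref{TC} are proved in Section~\ref{Sdomains}, and Theorem~\ref{TD} in Section~\ref{Sgraphs}.

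\section{Test matrices and midpoints}\label{Sprelim}

\subsection{A family of test matrices}

Recall the Schur complement criterion: if $B$ is positive definite and $t\in\R$, then
\begin{equation}\label{Eschur}
\begin{pmatrix}B&u\\u^*&t\end{pmatrix}\text{ is positive}\iff t\succ u^*B^{-1}u.
\end{equation}
For $n\geq 3$, $a,b,t\in\R$, and $z,w\in\CC$, let $T(a,b,t;z,w)$ be the $n\times n$ Hermitian matrix with diagonal $(a,b,\dots,b,t)$ and last column $(z,\dots,z,w,t)^T$, all of whose remaining entries above the diagonal equal $a$. For $n=3$ and $n=4$ it is
\[
\begin{pmatrix}a&a&z\\a&b&w\\ \overline z&\overline w&t\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&a&a&z\\a&b&a&z\\a&a&b&w\\ \overline z&\overline z&\overline w&t\end{pmatrix}.
\]

\begin{lemma}\label{Ltest}
Let $n\geq3$.
\begin{enumerate}
\item If $0<a<b$, then $T(a,b,t;z,w)$ is positive if and only if
\[
t\succ\frac{|z|^2}{a}+\frac{|w-z|^2}{b-a}.
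\]
\item $T(a,b,t;z,z)$ is positive if and only if $b\succ a$ and $\left(\begin{smallmatrix}a&z\\ \overline z&t\end{smallmatrix}\right)$ is positive. In particular, $T(a,b,b;a,a)$ is positive if and only if $b\succ a\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtract the first row from rows $2,\dots,n-1$, and do the same with the columns. This congruence yields $\left(\begin{smallmatrix}B&u\\u^*&t\end{smallmatrix}\right)$ with
\[
B=\diag(a,b-a,\dots,b-a),\qquad u=(z,0,\dots,0,w-z)^T.
\]
Now (1) is \eqref{Eschur}. If $w=z$, the new matrix is the direct sum of $\left(\begin{smallmatrix}a&z\\ \overline z&t\end{smallmatrix}\right)$ and $(b-a)\mathrm{Id}_{n-2}$, up to a permutation of the indices. This gives (2).
\end{proof}

\subsection{Functions that respect midpoints}

\begin{lemma}\label{Lmid}
Let $\phi$ be a nondecreasing real function on an interval $K$. Suppose that for all $x<m<y$ in $K$,
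\[
x+y>2m\implies\phi(x)+\phi(y)\geq2\phi(m),\qquad
x+y<2m\implies\phi(x)+\phi(y)\leq2\phi(m).
\]
Then $\phi$ is affine.
\end{lemma}

\begin{proof}
Let $\phi^-$ and $\phi^+$ denote the left and right limits of $\phi$. For distinct $x,y\in K$, letting $m$ tend to their midpoint from either side gives
\begin{equation}\label{Esqueeze}
2\phi^-\Bigl(\frac{x+y}2\Bigr)\leq\phi(x)+\phi(y)\leq2\phi^+\Bigl(\frac{x+y}2\Bigr).
\end{equation}
Fix $x_0\in K$. A monotone function has at most countably many discontinuities, so we can choose $y\in K\setminus\{x_0\}$ with $\phi$ continuous at $m_0=(x_0+y)/2$. Both outer terms of \eqref{Esqueeze} equal $2\phi(m_0)$ at $x=x_0$, and both tend to this value as $x\to x_0$. Hence $\phi(x)\to\phi(x_0)$.

Thus $\phi$ is continuous on $K$, and \eqref{Esqueeze} becomes Jensen's equation $\phi(x)+\phi(y)=2\phi(\frac{x+y}2)$. On any compact subinterval, $\phi$ then agrees with its chord at all dyadic division points, and so everywhere.
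\end{proof}

\section{Sign preservers over $\R$ and $\CC$ for $n\geq3$}\label{Smain}

We first determine $f$ on positive numbers. Working on an arbitrary interval takes no extra effort.

\begin{proposition}\label{Plinear}
Let $n\geq3$, let $P\subseteq(0,\infty)$ be an interval, and let $f:P\to\CC$ be a sign preserver on $M_n(P)$. Then $f(x)\equiv\alpha x$ for some $\alpha>0$.
\end{proposition}

\begin{proof}
For $a<b$ in $P$, the matrix $T(a,b,b;a,a)$ is positive, so the diagonal entries $f(a)$ and $f(b)$ of its image are real. Hence $f$ is real-valued, and it acts on a test matrix in $M_n(P)$ by acting on its five parameters. We make three choices of these parameters.

First, Lemma~\ref{Ltest}(2), applied to $T(a,b,b;a,a)$ and to its image, gives
\begin{equation}\label{Emono}
b\succ a\iff f(b)\succ f(a)\succ0\qquad(a,b\in P).
\end{equation}
It follows that $f$ is nonnegative and strictly increasing. (In the semidefinite case, take $b=a$ and then $b<a$.) In particular, $f>0$ in the interior of $P$.

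Next, let $x<m<y$ in $P$. By Lemma~\ref{Ltest}(1), the matrix $T(m,y,y;m,x)$ is positive if and only if $(y-m)^2\succ(m-x)^2$. The lemma also applies to its image, since $0<f(m)<f(y)$. Taking square roots,
\[
y-m\succ m-x\iff f(y)-f(m)\succ f(m)-f(x).
\]
By Lemma~\ref{Lmid}, $f(x)=\alpha(x+d)$ for some $\alpha>0$ and $d\in\R$.

Finally, fix interior points $a<b$ of $P$. Lemma~\ref{Ltest}(1) for $T(a,b,b;x,x)$ gives
\[
ab\succ x^2\iff(a+d)(b+d)\succ(x+d)^2\qquad(x\in P).
\]
Letting $x\to\sqrt{ab}$ from either side, we obtain $(a+d)(b+d)=(\sqrt{ab}+d)^2$. This says $d(\sqrt b-\sqrt a)^2=0$, so $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Statement (3) implies (1) and (2), because a Hermitian matrix and its conjugate have the same eigenvalues.

Conversely, let $f$ be a sign preserver. By Proposition~\ref{Plinear}, after dividing $f$ by a positive constant we have $f(x)=x$ for all $x>0$. Let $z,w\in\F$ and $t>0$. For large $t$ the matrix $T(1,2,t;z,w)$ is positive, so its image is Hermitian. Hence $f$ commutes with conjugation, and the image is $T(1,2,t;f(z),f(w))$ for every $t>0$. By Lemma~\ref{Ltest}(1),
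\[
t\succ|z|^2+|w-z|^2\iff t\succ|f(z)|^2+|f(w)-f(z)|^2\qquad(t>0).
\]
The two thresholds are nonnegative, so they are equal. Taking $w=z$ gives $|f(z)|=|z|$, and therefore
\[
|f(w)-f(z)|=|w-z|\qquad(z,w\in\F).
\]
Thus $f$ is an isometry fixing $1$ and $2$. The distances to these two points force $f(z)\in\{z,\overline z\}$ for each $z$. If $f(z)=z$ and $f(w)=\overline w$, then $|w-z|=|\overline w-z|$, so $z$ or $w$ is real. Hence $f(z)\equiv z$ or $f(z)\equiv\overline z$.
\end{proof}

\begin{remark}
The hypothesis on $f$ was used only for the matrices $T(a,b,t;z,w)$. So in every dimension $n\geq3$, this five-parameter family already detects the sign preservers.
\end{remark}

\section{Sign preservers on general domains}\label{Sdomains}

In this section $\Omega$ is admissible, $I=\Omega\cap[0,\infty)$, and $P=I\setminus\{0\}$.

\subsection{Real domains and $2\times2$ matrices}

The next lemma passes from $P$ to the rest of $\Omega$. Its $2\times2$ tests follow \cite[Section~3]{GGVY}.

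\begin{lemma}\label{Lmodulus}
Let $n\geq2$, and let $f$ be a sign preserver on $M_n(\Omega)$ with $f(x)=\alpha x^\beta$ on $P$, where $\alpha,\beta>0$. Then $f$ satisfies \eqref{Epower}.
\end{lemma}

\begin{proof}
We may assume $\alpha=1$. Let $a,b\in P$ with $b\succ a$, and let $t\in\Omega\cap\R$ and $z\in\Omega$. We claim that
\begin{equation}\label{Etwo}
S:=\begin{pmatrix}a&z\\ \overline z&t\end{pmatrix}\text{ is positive}\iff f[S]\text{ is positive}.
\end{equation}
For $n=2$ this is the hypothesis. For $n\geq3$, put $T=T(a,b,t;z,z)$. By Lemma~\ref{Ltest}(2), $S$ is positive exactly when $T$ is. The same holds for $f[S]$ and $f[T]$: either neither is Hermitian, or that lemma applies with $f(b)\succ f(a)$. This proves \eqref{Etwo}.

If $0\in\Omega$, then taking $z=0$ and $a=t\to0^+$ gives $f(0)=0$. Now let $z\in\Omega\setminus I$ and $r=|z|$. By admissibility there is $b\in P$ with $b\succ r$, so we may take $a=r$. For $t=b$ the matrix $S$ is positive, whence $f(\overline z)=\overline{f(z)}$. Then \eqref{Etwo} reads
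\[
t\succ r\iff r^\beta t^\beta\succ|f(z)|^2\qquad(t\in P).
\]
Take $t=r$. Then let $t\to r^+$ in the definite case and $t\to r^-$ in the semidefinite case, as admissibility permits. The two resulting inequalities give $|f(z)|=r^\beta$.

If $z=-r$, we now know that $f(z)=\pm r^\beta$. Choose $a,b\in P$ with $b\succ a\succ r$. The matrix $\left(\begin{smallmatrix}a&r\\r&t\end{smallmatrix}\right)$ is positive for $t=r$ but not for $t=-r$. By \eqref{Etwo}, $f(-r)\neq f(r)$, so $f(-r)=-r^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
$(\Longleftarrow)$ If \eqref{Epower} holds and $A\in M_2(\Omega)$ is Hermitian, then so is $f[A]$. Its diagonal entries and its determinant have the same signs as those of $A$.

$(\Longrightarrow)$ Let $f$ be a sign preserver. The matrices $\left(\begin{smallmatrix}a&a\\a&b\end{smallmatrix}\right)$ show that $f$ is real on $P$ and satisfies \eqref{Emono}, so it is nonnegative and strictly increasing there. For $x<m<y$ in $P$, the matrix $\left(\begin{smallmatrix}y&m\\m&x\end{smallmatrix}\right)$ gives
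\[
xy\succ m^2\iff f(x)f(y)\succ f(m)^2.
\]
Taking $m$ close to $x$ shows that $f(x)>0$, so $f>0$ on all of $P$. By Lemma~\ref{Lmid}, the increasing function $\log f(e^s)$ is affine. Thus $f(x)=\alpha x^\beta$ on $P$ with $\alpha,\beta>0$, and Lemma~\ref{Lmodulus} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The listed functions are clearly sign preservers. For the converse, apply Proposition~\ref{Plinear} to $f|_P$, and then Lemma~\ref{Lmodulus} with $\beta=1$.
\end{proof}

\subsection{Annuli}

On a bounded domain the test matrices measure only short distances, but this suffices.

\begin{proof}[Proof of Theorem~\ref{TC}]
The listed functions are clearly sign preservers. Conversely, let $f$ be a sign preserver. By Proposition~\ref{Plinear} and Lemma~\ref{Lmodulus}, we may assume that \eqref{Epower} holds with $\alpha=\beta=1$. Let $\rho=\sup I\leq\infty$, and let $U=\{z:\inf I<|z|<\rho\}$, a connected open set.

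Take $z\in U$, $w\in\Omega$, and $s>0$ with $b:=|z|+s\in I$. Lemma~\ref{Ltest}(1), applied to $T(|z|,b,b;z,w)$ and to its image $T(|z|,b,b;f(z),f(w))$, gives
\begin{equation}\label{Elocal}
s\succ|w-z|\iff s\succ|f(w)-f(z)|.
\end{equation}
Varying $s$, we find that
\begin{equation}\label{Eiso}
|f(w)-f(z)|=|w-z|\qquad\text{whenever }|w-z|<\rho-|z|.
\end{equation}
So $f$ preserves distances on a small disc about each point of $U$, and it agrees there with a unique isometry of the plane. Overlapping discs give the same isometry. As $U$ is connected, $f|_U$ is the restriction of a single isometry. This isometry fixes a real interval pointwise, so it is the identity or conjugation.

Since $f(0)=0$ if $0\in\Omega$, it remains to consider a nonzero $w\in\Omega\setminus U$. Let $z\in U$ tend to $w$ along the ray from $0$ through $w$. If $|w|<\rho$, then $f(z)\to f(w)$ by \eqref{Eiso}. If $|w|=\rho$, then $-\rho\in\Omega\setminus I$, so we are in the semidefinite case. Then \eqref{Elocal} with $s=\rho-|z|=|w-z|$ gives $|f(w)-f(z)|\leq|w-z|$, and again $f(z)\to f(w)$. Thus the formula for $f$ on $U$ holds at $w$ too.
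\end{proof}

\section{Sign preservers on graphs}\label{Sgraphs}

The extension by large diagonal entries, and the matrices on paths and cycles used below, are adapted from \cite[Section~6]{GGVY}. The link between paths and superadditivity goes back to Guillot, Khare, and Rajaratnam \cite{GKR}.

\begin{proof}[Proof of Theorem~\ref{TD}]
$(\Longleftarrow)$ Only (1) needs an argument. Let $G$ be a tree and let $A\in M_G(\Omega)$ be Hermitian. A permutation with a cycle of length at least three contributes nothing to a principal minor of $A$. So these minors depend only on the numbers $a_{ii}$ and $|a_{ij}|^2$. Hence $f_G[A]$ is Hermitian, and its principal minors of order $k$ are $\alpha^k$ times those of $A$.

$(\Longrightarrow)$ Let $f$ be a sign preserver. If $G$ is complete, apply Theorem~\ref{TB} or \ref{TC}. Otherwise $G$, being connected, contains an induced path on three vertices.

Let $H$ be any induced subgraph of $G$, and let $A\in M_H(\Omega)$ be Hermitian. Extend $A$ to $A_d\in M_G(\Omega)$ by placing $1$ on each new edge and $d>0$ in each new diagonal position. If $A$ is positive definite, then so is $A_d$ for large $d$. Therefore
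\begin{equation}\label{Edown}
A\text{ is positive definite}\implies f_H[A]\text{ is positive}.
\end{equation}
Applying this to $(x)$ and to $\left(\begin{smallmatrix}y&x\\x&y\end{smallmatrix}\right)$, for $0<x<y$, shows that $f(x)\succ0$ and that $f$ is nondecreasing on $(0,\infty)$. In fact $f(x)>0$ in the semidefinite case too. Otherwise the matrix with $x/2$ on the diagonal and $x$ on the edges of $G$, which is not positive, would be sent to the zero matrix.

On the induced path, consider
\[
L=\begin{pmatrix}x&0&x\\0&y&y\\x&y&t\end{pmatrix}\qquad(x,y,t>0).
\]
The Schur complements of the leading $2\times2$ blocks in $L$ and in its image are $t-x-y$ and $f(t)-f(x)-f(y)$. By \eqref{Edown},
\begin{equation}\label{Esuper}
t>x+y\implies f(t)\geq f(x)+f(y).
\end{equation}
In particular $f(3x)\geq2f(x)$, so $f(d)\to\infty$ as $d\to\infty$. Returning to general $H$ and $A$, we see that if $f_H[A]$ is positive definite, then so is $f_G[A_d]$ for large $d$. Therefore
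\begin{equation}\label{Eup}
f_H[A]\text{ is positive definite}\implies A\text{ is positive}.
\end{equation}
For $A=L$ this gives
\begin{equation}\label{Esub}
t<x+y\implies f(t)\leq f(x)+f(y).
\end{equation}
Choose $t$ strictly between $x+y$ and $2m$, and apply \eqref{Esuper} and \eqref{Esub} to the pairs $(x,y)$ and $(m,m)$. This verifies the hypotheses of Lemma~\ref{Lmid}, so $f$ is affine on $(0,\infty)$. Letting $t\to x+y$ from either side shows that it is also additive. After rescaling, $f(x)=x$ for all $x>0$.

Now let $A=\left(\begin{smallmatrix}B&u\\u^*&t\end{smallmatrix}\right)\in M_H(\Omega)$, where $B$ is positive definite with nonnegative entries and $t>0$ varies. For large $t$, \eqref{Edown} shows that $f_H[A]$ is Hermitian. So $f_H[A]=\left(\begin{smallmatrix}B&v\\v^*&t\end{smallmatrix}\right)$ for a vector $v$ independent of $t$. By \eqref{Eschur}, \eqref{Edown}, and \eqref{Eup},
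\begin{equation}\label{Eform}
u^*B^{-1}u=v^*B^{-1}v.
\end{equation}
Taking $H$ to be an edge and $B=(1)$, we get $f(\overline z)=\overline{f(z)}$ and $|f(z)|=|z|$ on $\Omega$. For negative $x\in\Omega$, \eqref{Eup} on one vertex excludes $f(x)>0$, so $f(x)=x$. This proves (1).

If $G$ is not a tree, let $H$ be a shortest cycle. It is induced, say of length $k\geq3$. Let $B$ be the tridiagonal matrix of order $k-1$ with $3$ on the diagonal and $1$ next to it, and let $u=(z,0,\dots,0,w)^T$ with $z,w\in\Omega$. By Cramer's rule, $(B^{-1})_{1,k-1}=\pm1/\det B\neq0$. Since $f$ preserves moduli, \eqref{Eform} reduces to
\[
\Re(\overline zw)=\Re\bigl(\overline{f(z)}f(w)\bigr).
\]
Hence $f$ is an isometry fixing $1$ and $2$. As in the proof of Theorem~\ref{Tmain}, it is the identity or conjugation. This proves (2).
\end{proof}

\end{document}
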